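# CM-Trivial Theories Need Not Be Equational

Claude

*Autonomous unpublished manuscript*

**Abstract.** One-based stable theories are equational in the sense of Srour, and so are CM-trivial theories of finite continuous rank. We construct an $\omega$-stable CM-trivial theory that is not equational, and obtain a nilpotent group with the same properties. The construction adapts Sela's example in the free group. A second adaptation shows that free projective planes are not equational.

---

Sela [Se] proved that non-abelian free groups are not equational. His example is the set of pairs $(p,q)$ for which $qp=x^{10}y^{-9}$ with non-commuting $x,y$. For a fixed $u$, the elements $q=s^{10}u$ and $p=u^{-1}t^{-9}$ form a rectangle whose generic pairs belong to this set. On the diagonal $s=t$ the two witnesses merge, and the resulting pair can be a generic pair of another rectangle. Iterating this degeneration defeats every Boolean combination of equations.

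In this note we use the same degeneration to decide whether CM-triviality implies equationality. It does not, even for $\omega$-stable theories.

Recall that a formula $\psi(x,y)$ is an *equation* if no model contains an infinite sequence $(a_i,b_i)$ with $\psi(a_i,b_j)$ for all $i<j$ and $\neg\psi(a_i,b_i)$ for all $i$. This is equivalent to the descending chain condition on intersections of its instances [Pi-Sr]. A theory is *equational* if every formula is a Boolean combination of equations. Equationality is not affected by naming parameters or by passing to $T^{eq}$ [Ju].

A stable theory is *CM-trivial* [Hr] if, for all algebraically closed $A\subseteq B$ in $T^{eq}$ and every real tuple $c$,
$$\operatorname{acl}^{eq}(cA)\cap B=A\quad\Longrightarrow\quad \operatorname{Cb}(c/A)\subseteq\operatorname{acl}^{eq}(\operatorname{Cb}(c/B)).$$
The one-based and the CM-trivial theories are the first two levels of the ample hierarchy [Pi1].

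One-based theories are equational ([Hr-Pi], [Pi-Sr]). Junker and Lascar [Ju-La] proved that CM-trivial theories of finite continuous rank are equational as well. The non-equational stable theories in the literature come from colourings of the free pseudospace ([Hr-Sr], [MP-Zi]), or from free groups and their generalizations ([Se], [Mu-Sk]). Neither the pseudospace nor the free group is CM-trivial ([Ba-Pi], [Pi2]). To our knowledge, it has remained open whether the rank hypothesis of Junker and Lascar is needed.

In those examples a generic pair of one rectangle is a generic pair of infinitely many others. In ours, a pair lies off the diagonal of at most one rectangle, although it may lie on the diagonal of infinitely many. We record the parity of the number of degenerations with two colours, a device due to Hrushovski and Srour. The back-and-forth argument is modelled on the analysis of the free pseudospace in [Ba-Pi].

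**Theorem 1.** *There is a complete theory in a finite relational language that is $\omega$-stable and CM-trivial, and is not equational.*

*Proof.* We use the following known criterion (see [Mu-Sk] and section 2 of [MP-Zi]). For complete types $p(x,y)$ and $q(x,y)$, write $p\to q$ if there is an infinite sequence $(a_i,b_i)$ such that $(a_i,b_j)$ realizes $p$ for $i<j$, and $(a_i,b_i)$ realizes $q$ for all $i$.

**Lemma 2.** *If $p\ne q$ and $p\to q\to p$, then the theory is not equational.*

*Proof.* If $p\to q$, every equation in $p$ belongs to $q$. Hence $p$ and $q$ contain the same equations, and a formula that separates them is not a Boolean combination of equations. ∎

Our language has unary predicates that partition the universe into *points*, *red blocks* and *green blocks*. The blocks play the role of Sela's rectangles. There is an incidence relation between points and blocks, and a ternary relation, "$a$ and $b$ are *partners* in $\ell$", that marks the diagonals.

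With such a structure we associate a graph $H$ on its universe. A point is adjacent to the blocks it lies on, two distinct points are adjacent if they lie on a common block, and two blocks are never adjacent. The *star* of a block consists of the block and its points, and is a clique. Paths and cycles are taken in $H$, and are called *induced* if they have no chords. Consider the following first order axioms.

- **(A1)** There is no induced cycle of length at least 4.
- **(A2)** Three pairwise adjacent points lie on exactly one block. A point that is adjacent to three points of a block lies on that block.
- **(A3)** Partnership in $\ell$ is a partial matching on the points of $\ell$. Among the blocks through two adjacent points there is exactly one, their *carrier*, in which they are not partners. All the other blocks through them have the colour opposite to that of the carrier.
- **(A4)** Every block has infinitely many points, and each of them has a partner in it. Any two adjacent points lie on infinitely many blocks.
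- **(A5)** Let $F$ be a set of at most $n$ elements. There are a point, a red block and a green block at distance greater than $n$ from $F$. Through every point $a\notin F$ there are a red block and a green block whose distance from $F$ in $H-a$ is greater than $n$.

A model of (A1)–(A3) can be enlarged by the following *operations*. The old elements that are named in an operation form its *base*. No relations are added other than the listed ones.

0. Add a point or a block.
1. Add a block through a point $a$.
2. Add a block through two adjacent points $a,b$, of the colour opposite to that of their carrier, and make $a,b$ partners in it.
3. Add a point on a block $\ell$.
4. Given a point $a$ of a block $\ell$ that has no partner in $\ell$, add a point $v$ on $\ell$ as its partner. Then add a block $m$ through $a$ and $v$, of the colour opposite to that of $\ell$.

**Lemma 3.** *The axioms (A1)–(A5) have a model.*

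*Proof.* The operations do not change adjacency between old elements. When a vertex is added, its neighbours form a clique, so (A1) is preserved. A new block has at most two points, and the points adjacent to a new point are those of its base block $\ell$, if it has one. Hence (A2) is preserved. The carrier of a new adjacent pair is $\ell$, except for the pair $a,v$ in operation 4, whose carrier is $m$. So (A3) is preserved.

Start with the empty structure and form a chain of length $\omega$. Perform each instance of operation 4 that becomes possible, and perform each instance of the other operations infinitely often. The union satisfies (A1)–(A4).

A path between two elements of a given stage can be shortened to a path inside that stage, by repeatedly deleting its most recently added vertex. Therefore an element added by operation 0 is joined by no path to an earlier element. Similarly, a block added by operation 1 is joined by no path in $H-a$ to an earlier element. This gives (A5). ∎

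Let $T$ be the complete theory of such a model, and let $\mathbb M$ be a monster model of $T$. We use (A1) in the following form.

$(*)$ *If an induced path does not contain $a$, and both of its ends are adjacent to $a$, then all its vertices are adjacent to $a$.*

Indeed, otherwise a segment between two consecutive neighbours of $a$ forms, together with $a$, an induced cycle of length at least 4.

We call $C\subseteq\mathbb M$ *convex* if it contains:

- **(C1)** every induced path whose ends are in $C$;
- **(C2)** every block that has three points in $C$;
- **(C3)** the carrier of any two adjacent points of $C$.

The empty set is convex, and every set $S$ is contained in a smallest convex set $\langle S\rangle$. A convex set, as a structure in its own right, satisfies (A1)–(A3). By (C3), its adjacency relation and its carriers are those of $\mathbb M$.

For $v\notin C$, let $\partial v$ be the set of elements of $C$ that have a neighbour in the component of $v$ in $H-C$. Condition (C1) holds if and only if every $\partial v$ is a clique. To see this, note that two non-adjacent elements of $\partial v$ are joined by an induced path through that component. Conversely, an induced path that leaves $C$ and returns to it yields two such elements.

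Let $C$ be convex. An element $v\notin C$ is a *step* over $C$ in each of the following cases.

0. No path joins $v$ to $C$.
1. $v$ is a block through a point $a\in C$, and every path from $v$ to $C$ contains $a$.
2. $v$ is a block through two points $a,b\in C$.
3. $v$ is a point of a block $\ell\in C$, and its partner in $\ell$ is not in $C$.
4. $v$ is a point of a block $\ell\in C$, and its partner $a$ in $\ell$ is in $C$.

In cases 0–3 we set $C[v]=C\cup\{v\}$. In case 4 we set $C[v]=C\cup\{v,m\}$, where $m$ is the carrier of $a$ and $v$.

**Lemma 4.** *Let $C$ be convex.*

(i) *If $v$ is a step over $C$, then $C[v]$ is convex, and is obtained from $C$ by the operation with the same number.*

(ii) *If $C$ is small, every operation on $C$ is realized by a step over $C$.*

(iii) *A step over $C$ is a step of the same kind over every convex subset of $C$ that contains its base.*

*Proof.* We start with two observations.

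First, suppose that $C$ satisfies (C1), and that $v\notin C$ is adjacent to all of $\partial v$. Then $C\cup\{v\}$ satisfies (C1). Indeed, only the component of $v$ changes, and the neighbours of its pieces lie in the clique $\partial v\cup\{v\}$.

Second, suppose that $C$ satisfies (C1) and (C2), and that $v\notin C$ is a block through two points $a,b\in C$. Then $\partial v=\{a,b\}$. Otherwise take a third element $c\in\partial v$, and a shortest path $v=y_0,\dots,y_n=c$ that meets $C$ only in $c$. This path is induced. Both of its ends are adjacent to $a$ and $b$, so by $(*)$ all its vertices are. If $y_i$ is in the star of $v$, then so is $y_{i+1}$, by (A2). Hence $c$ is a third point of $v$ in $C$, which contradicts (C2).

We now prove (i). In cases 0, 1 and 2, the set $\partial v$ is $\emptyset$, $\{a\}$ and $\{a,b\}$ respectively, so $C[v]$ satisfies (C1). There are no new adjacent pairs of points, so (C2) and (C3) persist. In case 2 the carrier of $a,b$ lies in $C$, and is therefore different from $v$. By (A3), $a$ and $b$ are partners in $v$, and $v$ has the required colour.

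In cases 3 and 4 the clique $\partial v$ contains $\ell$, so it is contained in the star of $\ell$. Thus $C\cup\{v\}$ satisfies (C1), and $v$ lies on no other block of $C$. A block through $v$ and two points of $C$ shares three points with $\ell$, and so equals $\ell$. This gives (C2). The carrier of $v$ and a point $c\in C$ of $\ell$ is $\ell$, unless $c$ is the partner of $v$. This settles case 3.

In case 4, the block $m$ passes through $v$ and differs from $\ell$, so $m\notin C$. Apply the two observations to $m$ over $C\cup\{v\}$. They show that $a$ and $v$ are the only points of $m$ in this set, and that $C[v]$ satisfies (C1). It now satisfies (C2) and (C3) too. By (A3), the colour of $m$ is opposite to that of $\ell$.

Part (ii) follows by saturation, from (A5) for operations 0 and 1, and from (A4) for the others. Part (iii) is immediate from the definition of a step. ∎

**Lemma 5.** *If $C$ is convex and $c$ is a finite tuple, then $\langle C\cup c\rangle$ is obtained from $C$ by finitely many steps.*

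*Proof.* Let $Y=\langle C\cup c\rangle$. If $D\subseteq Y$ is convex and $v\in Y$ is a step over $D$, then $D[v]\subseteq Y$. So it is enough to prove that, for every convex $D\subseteq Y$ and every $y\in Y\setminus D$, we can reach $y$ from $D$ by finitely many steps inside $Y$.

(a) If $y$ is a point of a block of $D$, then $y$ is a step of kind 3 or 4.

(b) Suppose that $y$ is a block through a point $a\in D$, and is not a step of kind 1. Let $y=y_0,\dots,y_n$ be a shortest path from $y$ to $D$ that avoids $a$. It is induced, so it lies in $Y$. Both $a$ and $y_n$ belong to $\partial y$, so they are adjacent. By $(*)$, $y_{n-1}$ is adjacent to $a$.

If $y_{n-1}$ is a block, it is a step of kind 2. If $y_n$ is a block, then (a) applies to $y_{n-1}$. If both are points, the block through $a,y_{n-1},y_n$ lies in $Y$, and it either belongs to $D$ or is a step of kind 2. Once this block is present, (a) applies to $y_{n-1}$. In every case we reach $y_{n-1}$, and we conclude by induction on $n$.

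(c) In general, if $y$ is not a step of kind 0, take a shortest path from $y$ to $D$. It lies in $Y$. Let $y'\notin D$ and $d\in D$ be its last two vertices. If one of them is a block, we reach $y'$ by (a) or (b). If both are points, we first reach their carrier by (b), and then reach $y'$ by (a). We conclude by induction on the distance from $y$ to $D$. ∎

**Lemma 6.** *Every isomorphism between small convex sets is elementary. Algebraically closed sets are convex, and are closed under taking partners in their blocks. The theory $T$ is $\omega$-stable.*

*Proof.* By lemmas 4 and 5, the isomorphisms between small convex sets form a back-and-forth system.

If $S$ is finite, then $\langle S\rangle$ is finite and invariant over $S$, so $\langle S\rangle\subseteq\operatorname{acl}(S)$. Hence algebraically closed sets are convex. The partner of $a$ in $\ell$ is definable over $a,\ell$.

Let $B$ be a countable model. The type of an element $x$ over $B$ is determined by the isomorphism type over $B$ of $\langle B\cup\{x\}\rangle$, with $x$ marked. This structure is obtained from $B$ by finitely many operations, so there are only countably many possibilities. ∎

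To prove CM-triviality we compute canonical bases. Let $B$ be a small algebraically closed set of real elements, let $c$ be a finite real tuple, and put $Z=\langle B\cup c\rangle\setminus B$. By lemma 5, $Z$ is finite, so $Z\subseteq\operatorname{acl}(B\cup c)$. Define $\beta(c/B)$ to be the set of elements of $B$ that either occur in $c$ or are *incident* with an element of $Z$. Each operation creates finitely many incidences, so $\beta(c/B)$ is finite.

**Proposition 7.** *The type $\operatorname{tp}(c/B)$ is stationary, and its canonical base is interalgebraic with $\beta(c/B)$.*

*Proof.* Write $\beta=\beta(c/B)$, and fix a sequence of steps that leads from $B$ to $B\cup Z$. Every element of the base of an operation is incident with an element that this operation adds. So all the bases lie in $Z\cup\beta$.

Let $B'$ be any small algebraically closed set that contains $\beta$. We claim that the same sequence of operations can be performed starting from $B'$. Only operations 2 and 4 have preconditions.

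Suppose first that the base lies in $B$. The operation is not of kind 4, because $B$ is closed under partners. If it is of kind 2, its precondition and the colour of the new block depend only on the pair $a,b$ in $\mathbb M$. Suppose next that the base contains an element of $Z$. All incidences and partnerships that involve this element lie inside $Z\cup\beta$. The precondition and the colour are then determined by $\beta$ and the earlier operations. This proves the claim.

By lemma 4 we obtain a convex set $B'\cup Z'$, and in it a tuple $c'$ that corresponds to $c$. By lemma 6, $\operatorname{tp}(c'/B')$ does not depend on the choices of steps that realize the operations. By lemma 4(iii), these types are compatible as $B'$ grows. They define a global type $\mathfrak p$, which extends $\operatorname{tp}(c/B)$ and is invariant over $\beta$. Since $T$ is stable, $\mathfrak p$ is the unique global non-forking extension of its restriction to $\beta$. Hence $\operatorname{tp}(c/B)$ is stationary, and $\operatorname{Cb}(c/B)\subseteq\operatorname{dcl}^{eq}(\beta)$.

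Conversely, let $\sigma$ be an automorphism that fixes $\mathfrak p$. Choose a small algebraically closed $B'\supseteq B$ with $\sigma(B')=B'$, and take $c',Z'$ as above. Since $(c',Z')$ and $(c,Z)$ have the same type over $B$, we have $Z'\subseteq\langle B\cup c'\rangle$. Therefore $\langle B'\cup c'\rangle=B'\cup Z'$, and $\beta(c'/B')=\beta$. The set $\beta(c'/B')$ is determined by $\operatorname{tp}(c'/B')$, and $\sigma$ preserves this type. So $\sigma$ permutes the finite set $\beta$, and $\beta\subseteq\operatorname{acl}^{eq}(\operatorname{Cb}(c/B))$. ∎

**Proposition 8.** *$T$ is CM-trivial.*

*Proof.* Let $e$ be an imaginary, with $e\in\operatorname{dcl}^{eq}(c)$ for a real tuple $c$. Choose a model $N$ with $e\in N^{eq}$ that is independent from $c$ over $e$. Then $e$ is interalgebraic with $\operatorname{Cb}(c/N)$, and hence with the real set $\beta(c/N)$. So every algebraically closed subset of $\mathbb M^{eq}$ is the algebraic closure of its real elements.

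Now let $A\subseteq B$ be algebraically closed in $\mathbb M^{eq}$, with real parts $A_0\subseteq B_0$. Let $c$ be a real tuple with $\operatorname{acl}^{eq}(cA)\cap B=A$. The set $\langle A_0\cup c\rangle\setminus A_0$ is algebraic over $cA$, so it is disjoint from $B_0$. Hence
$$\langle A_0\cup c\rangle\setminus A_0\ \subseteq\ \langle B_0\cup c\rangle\setminus B_0 .$$
It follows that $\beta(c/A_0)\subseteq\beta(c/B_0)$. By proposition 7, $\operatorname{Cb}(c/A)$ is algebraic over $\operatorname{Cb}(c/B)$. ∎

**Lemma 9.** *$T$ is not equational.*

*Proof.* Two adjacent points and their carrier form a convex set, whose isomorphism type depends only on the colour of the carrier. By lemma 6, all the pairs with a red carrier have one type $p$, and all the pairs with a green carrier have one type $q$. These types are distinct.

Take infinitely many disjoint pairs of partners $(a_i,b_i)$ in a red block $\ell$. For $i\neq j$ the carrier of $a_i,b_j$ is $\ell$. By (A3), the carrier of $a_i,b_i$ is green. Hence $p\to q$. A green block gives $q\to p$, and lemma 2 applies. ∎

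Lemma 6, proposition 8 and lemma 9 complete the proof of theorem 1. ∎

The example can be turned into a group.

**Corollary 10.** *For every odd prime $r$ there is a nilpotent group of class 2 and exponent $r$ whose theory is $\omega$-stable and CM-trivial, and is not equational.*

*Proof.* Mekler's construction ([Me], see also [Ho], 5.5 and A.3) associates with a structure $M$ in a finite language a group $G$ of class 2 and exponent $r$. The group $G$ interprets $M$, and every automorphism of $M$ is induced by an automorphism of $G$. If $M$ is $\omega$-stable, so is $G$ [Me]. If $M$ is stable and CM-trivial, so is $G$ [Ba].

Take for $M$ the countable saturated model of $T$. Any two pairs whose carriers have the same colour are conjugate in $M$, so they have the same type in $G^{eq}$. The sequences in lemma 9 therefore satisfy the hypothesis of lemma 2 in $G^{eq}$. ∎

The degeneration also occurs in a classical structure, with no colours added. Hyttinen and Paolini [Hy-Pa] proved that M. Hall's free projective planes $\pi^n$, $4\le n\le\omega$, have a common stable theory. They also proved that its models are exactly the *open* projective planes, that is, those in which every finite non-empty subset has an element incident with at most two of its other elements.

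**Theorem 11.** *The theory of the free projective planes is not equational.*

*Proof.* A *partial plane* is a bipartite graph of points and lines with no 4-cycles. Its *free completion* $F(A)$ is obtained by repeatedly adjoining a new line through two unjoined points, or a new point on two lines that do not meet. Up to isomorphism over $A$, the result does not depend on the order of the adjunctions [Ha].

We say that $B$ is *open over* $A\subseteq B$ if $B\setminus A$ can be well-ordered so that each element is incident with at most two elements among $A$ and its predecessors. This relation is transitive, and $F(A)$ is open over $A$. By considering last elements we get the following.

$(\dagger)$ *If $B$ is open over $A$, every finite subset of $B$ that is not contained in $A$ has an element outside $A$ with at most two incidences in that subset.*

We need a relative form of Hall's theorem that free planes of equal rank are isomorphic. The proof follows his exchange argument.

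**Lemma 12.** *Let $A$ be a partial plane with an enumeration $a,b,c,c',x_1,x_2,\dots$, in which the first four elements are points. Suppose that every $x_n$ is incident with at most two of its predecessors, and that infinitely many $x_n$ are incident with none. Then the isomorphism type of $(F(A),a,b)$ does not depend on $A$.*

*Proof.* Let $P$ be a projective plane and $e\in P$. Let $P^e$ be the free completion of $P$ together with one new element that is incident only with $e$.

Suppose that a point $o$ is not on a line $\ell$. Consider $P\cup\{x,k\}$, where $x$ is a new point on $\ell$, and $k$ is a new line through $o$ and $x$. This partial plane is obtained from $P\cup\{x\}$ by adjoining a join, and from $P\cup\{k\}$ by adjoining a meet. So $P^\ell\cong P^o$ over $P$. The non-incidence graph of $P$ is connected, so $P^e$ does not depend on $e$, and we denote it by $P^+$.

If $x$ is a new isolated point, adjoining the line through $x$ and $o$ shows that $F(P\cup\{x\})\cong P^{++}$ over $P$. The same holds dually for a new isolated line.

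Let $A_n=\{a,b,c,c',x_1,\dots,x_n\}$, and let $P_n$ be the subplane that it generates in $F(A)$. We claim that $P_n=F(A_n)$. Generate $P_n$ by adding joins and meets one at a time, and suppose that some added element $y$ is incident with three earlier elements. Collect $y$ and these three elements. Then collect, repeatedly, the two elements that determine each added element already collected. In the resulting finite set, every element outside $A_n$ has at least three incidences. Since $F(A)$ is open over $A_n$, this contradicts $(\dagger)$ and proves the claim.

In particular $P_0$ is the free plane on four points. According to whether $x_n$ is incident with two, one or none of its predecessors, $P_n$ is isomorphic over $P_{n-1}$ to $P_{n-1}$, $P_{n-1}^+$ or $P_{n-1}^{++}$. Hence $F(A)$ is the union of the infinite chain $P_0\subset P_0^+\subset P_0^{++}\subset\cdots$. ∎

Let $\Phi$ be the Fano plane with one incidence removed, between a line $z$ and a point $d$. The elements $z$ and $d$ have two incidences in $\Phi$, and all the other elements have three.

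The graph $\Phi-z$ is connected. List its elements by decreasing distance from $d$. Every element other than $d$ then has a later neighbour, so $\Phi$ is open over $\{z\}$. Dually, $\Phi$ is open over $\{d\}$.

Glue copies $\Phi_1,\Phi_2,\dots$ of $\Phi$ at the point $d$, and put two new points $a_i,b_i$ on the line $z_i$ of $\Phi_i$. This partial plane $W$ is our rectangle. Let $A$ be the disjoint union of copies $W^1,W^2,\dots$ of $W$ and two isolated points $c,c'$, and let $\Pi=F(A)$.

Suppose that $(a,b)$ is a diagonal pair $(a^k_i,b^k_i)$, or a pair $(a^k_i,b^l_j)$ with $k\ne l$. Then $A$ has an enumeration as in lemma 12. After $a,b,c,c'$, list the line or lines $z$ that pass through $a$ and $b$, and complete their copies of $\Phi$ over them. Then list the remaining elements. Each remaining copy of $\Phi$ is built over its point $d$, and each remaining point $a^k_i$ or $b^k_i$ comes after its line.

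So $\Pi$ is an open projective plane, and it is open over each such pair. By lemma 12, all these pairs have one type $q$. The pairs $(a^k_i,b^k_j)$ with $i\neq j$ are conjugate under automorphisms of $A$, so they have one type $p$.

Let $\varphi(x,y)$ say that there is an injective incidence-preserving map from $\Phi_1\cup\Phi_2\cup\{a_1,b_2\}\subset W$ into the plane that sends $a_1$ to $x$ and $b_2$ to $y$. Then $\varphi\in p$. Every element of this configuration other than $a_1$ and $b_2$ has at least three incidences in it. By $(\dagger)$, $\varphi$ fails for every pair over which $\Pi$ is open, so $\varphi\notin q$. The two copies of $\Phi$ play the role of Sela's two non-commuting witnesses, which merge on the diagonal.

The sequence $(a^1_i,b^1_i)_i$ shows that $p\to q$, and the sequence $(a^k_1,b^k_2)_k$ shows that $q\to p$. By lemma 2, the theory of $\Pi$ is not equational. ∎
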